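\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\ABC}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Kolakoski-(2,1) is not a (deformed) model set with thin boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kolakoski sequence on $\{1,3\}$ is a deformed model set whose windows have
a boundary of positive codimension. We prove that the classical Kolakoski
sequence on $\{1,2\}$ has no description of this kind, for any internal space
of finite dimension and any continuous deformation, not even after a change on
a set of density zero. The main step is a converse to the Pisot conjecture: if
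a primitive substitution sequence with equal bond lengths is such a model set,
its inflation factor is a Pisot-Vijayaraghavan number.
\end{abstract}
\maketitle

\section{Introduction}

The (classical) \textit{Kolakoski sequence} is the one-sided sequence $\omega$
over $\{1,2\}$ that starts with $2$ and reproduces itself when every
\textit{run}, i.e., every maximal block of equal letters, is replaced by its
length:
\begin{equation*}
\omega \;=\; \underbrace{22}_{2}\;\underbrace{11}_{2}\;\underbrace{2}_{1}\;
\underbrace{1}_{1}\;\underbrace{22}_{2}\;\underbrace{1}_{1}\;
\underbrace{22}_{2}\;\underbrace{11}_{2}\;\ldots
\end{equation*}
It goes back to Oldenburger~\cite{Old39} and Kolakoski~\cite{Kol65}. With two
letters $p$ and $q$, of which $p$ comes first, the same rule defines a
sequence Kol$(p,q)$. Thus $\omega$ is Kol$(2,1)$.

If $p$ and $q$ have the same parity, Kol$(p,q)$ is generated by a primitive
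substitution, see~\cite{Sin11}. Baake and Sing~\cite{BS04} used this to show
that Kol$(3,1)$ is a deformed model set. Its windows lie in the plane, and
their boundaries have similarity dimension about $1.22$. Whether $\omega$ has
order of this kind is part of Dekking's question about its long range
order~\cite{Dek97}. It is not even known whether the letters of $\omega$ have
frequency $\frac12$ (Keane's question~\cite{Kea91}), although
Chv\'atal~\cite{Chv94} confined their upper and lower densities to
$\frac12\pm0.00084$. The structural results that we know of are conditional.
The closest one is due to Cassaigne and Henry~\cite{CH26}: if $\omega$ is
uniformly recurrent, then either it contains all words that are compatible
with repeated run length coding, or it is morphic. The first alternative is
conjectured, but the second has not been excluded.

We show, without any assumption on recurrence or frequencies, that $\omega$ is
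not a deformed model set whose window has a \textit{thin} boundary
(Theorem~\ref{thm:kol}). This condition is defined in Section~\ref{sec:ms}. It
holds for polytopes, for convex sets, and whenever the box dimension of the
boundary is smaller than the dimension of the internal space.

The proof has two steps. The first concerns all primitive substitutions. The
Pisot conjecture, in the form stated in~\cite{BS04}, says that unimodular
substitutions of Pisot type give regular model sets. For the realization with
natural bond lengths, a Pisot inflation factor is known to be
necessary~\cite{Sol97}. With equal bond lengths, the inflation is no longer a
similarity and this argument is lost. Indeed, the sequence can then have
infinitely many eigenvalues although the inflation factor is not a Pisot
number~\cite{FMN96}. We prove that it nevertheless has no good almost periods
(Theorem~\ref{thm:log}, with Proposition~\ref{prop:salem} for Salem numbers).
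So the Pisot condition is necessary for a model set with thin boundary
(Theorem~\ref{thm:pisot}). In the second step, we show that a model set
structure of $\omega$ would force a substitution with inflation factor
extremely close to $\frac32$, where there is no Pisot number.

\smallskip
\noindent
\textsc{Remark}: We do not answer Keane's question, nor do we determine the
diffraction spectrum of $\omega$. Regular windows whose boundary is not thin
are excluded only conditionally, see Corollary~\ref{coro:keane}.

\section{Model sets and almost periods}\label{sec:ms}

Let $H$ be a locally compact Abelian group with Haar measure $\vol$, and let
$\varGamma\subset\RR\times H$ be a lattice of covolume $|\varGamma|$ that
projects injectively to $\RR$ and densely to $H$. Denote by $L$ its projection
to $\RR$, so that $\varGamma=\{(x,x^\star)\mid x\in L\}$. For
$\Omega\subset H$ and a continuous function $\varphi\colon H\to\RR$ of compact
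support, put
\begin{equation*}
\varLambda(\Omega)=\{x\in L\mid x^\star\in\Omega\}
\quad\text{and}\quad
\varLambda_\varphi(\Omega)=\{x+\varphi(x^\star)\mid x\in\varLambda(\Omega)\}.
\end{equation*}
If the \textit{window} $\Omega$ is relatively compact with non-empty interior,
these are a \textit{model set} and a \textit{deformed model set},
see~\cite{BD00}. They are \textit{regular} if $\vol(\partial\Omega)=0$.

We assume that $H$ has \textit{finite dimension}, in the sense that its
topology comes from an invariant metric for which balls of small radius $r$
have measure at least $r^D$, for some $D$. This covers finite products of
Euclidean spaces, tori, $p$-adic fields and finite groups. We write $|h|$ for
the distance of $h$ from $0$. Let $\partial_r\Omega$ be the closure of the set
of points whose closed $r$-ball meets both $\Omega$ and its complement. The
window has \textit{thin boundary} if
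\begin{equation*}
\vol(\partial_r\Omega)=O\bigl(|\log r|^{-C}\bigr)\quad\text{as }r\to0,
\quad\text{for every }C>0.
\end{equation*}
Any bound $O(r^\kappa)$ with $\kappa>0$ is more than enough.

A bi-infinite sequence $y$ over a finite alphabet will be called a
\textit{thin model sequence} if the positions of each letter, with at most one
exception, form a deformed model set with thin boundary, all for the same
$H$ and $\varGamma$. For two letters, this is a condition on a single subset
of $\ZZ$.

For $T\in\ZZ$, let $d_y(T)$ be the upper Banach density of
$\{i\mid y_i\neq y_{i+T}\}$. The sequence $y$ is \textit{Weyl almost periodic}
if $\{T\mid d_y(T)<\varepsilon\}$ is relatively dense for every
$\varepsilon>0$.

\begin{prop}\label{prop:ap}
Let $y$ be a thin model sequence.
\begin{enumerate}
\item[(a)] $y$ is Weyl almost periodic.
\item[(b)] For every $C>0$, one has
$\;\inf_{T\ge1}\,\bigl(\log(T+2)\bigr)^C d_y(T)=0$.
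\end{enumerate}
\end{prop}

\begin{proof}
Take $r$ so small that each of the deformations satisfies
$|\varphi(h)-\varphi(h')|<\frac14$ for $|h-h'|\le r$. Let $t\in L$ with
$|t^\star|\le r$, and let $T$ be an integer closest to $t$. If $x$ and $x+t$
both belong to $\varLambda(\Omega)$, their deformed images are integers whose
difference is within $\frac14$ of $t$, so it equals $T$. Hence, if exactly one
of $i$ and $i+T$ belongs to $\varLambda_\varphi(\Omega)$, it is the image of a
point of $\varLambda(\partial_r\Omega)$.

For compact $W$, the upper Banach density of $\varLambda(W)$ is at most
$\vol(W)/|\varGamma|$. This follows from the uniform density
formula~\cite{Sch98}, applied to slightly larger regular windows. Since the
deformations are bounded, we get
\begin{equation}\label{eq:dT}
d_y(T)\;\le\;\frac{2}{|\varGamma|}\,\sum_\Omega\vol(\partial_r\Omega),
\end{equation}
where the sum runs over the windows of the letters. The $t\in L$ with
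$|t^\star|\le r$ are relatively dense, which proves (a).

For (b), put $R=2\,|\varGamma|\,(r/2)^{-D}$. The product of $[0,R]$ with a
ball of radius $r/2$ has measure greater than $|\varGamma|$, so two of its
points are congruent modulo $\varGamma$. This gives $t\in L$ with $0<t\le R$
and $|t^\star|\le r$. If $r$ is small and $t\le1$, then $t^\star=0$ because
$\varGamma$ is discrete, and we replace $t$ by a multiple in $(1,2]$. So
(\ref{eq:dT}) holds for some $T$ with $1\le T=O(r^{-D})$. Now let $r\to0$.
\end{proof}

We use the following theorem, see~\cite{LSS24}: the orbit closure of a Weyl
almost periodic sequence $y$ under the shift $S$ is uniquely ergodic, its
dynamical spectrum is pure point, and its eigenfunctions can be chosen
continuous. The support $Y$ of the invariant measure $\mu$ is then the only
minimal subset of the orbit closure. We call $Y$ the \textit{core} of $y$. Its
words are those of positive frequency in $y$, and $d_z(T)=d_y(T)$ for all
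$z\in Y$. If $Y$ is infinite, then $L^2(Y,\mu)$ has infinite dimension, so $Y$
has infinitely many continuous eigenvalues.

\section{Substitutions that are not of Pisot type}

Let $\sigma$ be a primitive substitution on a finite alphabet $\ABC$, with an
infinite subshift $X$. Words that occur in $X$ are called \textit{legal}. The
\textit{inflation factor} $\lambda$ is the Perron-Frobenius eigenvalue of the
substitution matrix.

We allow arbitrary positive integer bond lengths $\ell(a)$. Replacing each
letter $a$ by the word $(a,1)\ldots(a,\ell(a))$ and taking all shifts, we get
a minimal and uniquely ergodic subshift $X^\ell$. For equal bond lengths
$\ell\equiv1$, this is $X$ itself. The number $d_z(T)$ is the same for all
$z\in X^\ell$, and we denote it by $d(T)$.

There are also the \textit{natural bond lengths} $t(a)>0$, which satisfy
$t(\sigma a)=\lambda\,t(a)$. Here, $t$ and $\ell$ are extended additively to
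words. We normalize so that $t(a)\in\ZZ[\lambda]$, and write $t_{\min}$ and
$t_{\max}$ for the extreme values. By the Perron-Frobenius theorem, there are
$c_0>0$ and $0<\rho<\lambda$ with
\begin{equation}\label{eq:PF}
\ell(\sigma^n a)=c_0\,\lambda^n\,t(a)+O(\rho^n).
\end{equation}

Fix $x\in X$. By Moss\'e's theorem~\cite{Mos92}, $x$ is for each $n$ in a
unique way a shift of the image of an element of $X$ under $\sigma^n$. The
resulting blocks $\sigma^n(a)$ are the \textit{supertiles} of level $n$ and
type $a$. For fixed $n$, they are determined by a bounded neighbourhood in
$x$. We realize $x$ by half-open intervals in two ways, as the
\textit{$\ell$-tiling} and as the \textit{natural tiling}. Lengths,
proportions and densities refer to the natural tiling unless we say otherwise.

\smallskip
\noindent
\textsc{Remark}: The substitution $a\mapsto aabb$, $b\mapsto aa$ shows what
has to be overcome. Its inflation factor $1+\sqrt5$ is not a Pisot number.
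But the number of letters in a supertile of level $n$ is divisible by $2^n$,
so all dyadic roots of unity are continuous eigenvalues.

\smallskip
Up to Theorem~\ref{thm:log}, we assume that $\lambda$ has an algebraic
conjugate $\lambda'\neq\lambda$ with $|\lambda'|>1$. The first lemma is in the
spirit of~\cite{NAL22}.

\begin{lem}\label{lem:AP}
There is an $N$ such that the endpoints of the natural tiling contain no
arithmetic progression with $N+1$ distinct terms.
\end{lem}

\begin{proof}
We have $|\lambda'|<\lambda$, so $\gamma=\log|\lambda'|/\log\lambda$ lies in
$(0,1)$. Let $t'$ be the image of $t$ under the field embedding
$\lambda\mapsto\lambda'$. Then $t'(\sigma^na)=\lambda'^{\,n}\,t'(a)$ and
$t'(a)\neq0$. A legal word $w$ is a concatenation of supertiles, boundedly
many of each level. Summing a geometric series, we get
\begin{equation}\label{eq:upper}
|t'(w)|\le C_1\,t(w)^\gamma .
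\end{equation}
On the other hand, a legal word of natural length $R\ge2\,t_{\max}$ contains
a supertile of level $n$, where $n$ is maximal with
$2\lambda^nt_{\max}\le R$. So it has a subword $u$ with
\begin{equation}\label{eq:lower}
|t'(u)|\ge c_1R^\gamma .
\end{equation}
The constants $C_1,c_1>0$ depend only on $\sigma$.

A progression with $N+1$ terms and difference $\delta\ge t_{\min}$ gives a
legal word $w_1\ldots w_N$ with $t(w_j)=\delta$ for all $j$. All $t'(w_j)$ are
then equal to the same number $\delta'$, and
$N|\delta'|\le C_1(N\delta)^\gamma$ by (\ref{eq:upper}). With
$J=\lfloor N^{1-\gamma}\rfloor$, this gives $J|\delta'|\le C_1\delta^\gamma$.
A prefix of $w_1\ldots w_J$ consists of at most $J$ of the $w_j$ and a prefix
of one more, so its $t'$-value has modulus at most $2C_1\delta^\gamma$. Every
subword $u$ of $w_1\ldots w_J$ therefore satisfies
$|t'(u)|\le4C_1\delta^\gamma$. For large $N$, this contradicts
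(\ref{eq:lower}) with $R=J\delta$.
\end{proof}

Call a supertile \textit{$\tau$-repeated} if its translate by $\tau$ in the
natural tiling is a supertile of the same level and type. The next lemma turns
many small repetitions into a large one. It uses overlaps of supertiles as
in~\cite{Sol97}.

\begin{lem}\label{lem:overlap}
There are $\varepsilon\in(0,1)$ and $K\ge1$ with the following property. Let
$A$ be a supertile of level $n$, let $\tau\in\RR$ and $k\le n-K$. If a family
of $\tau$-repeated supertiles of level $k$ covers a proportion at least
$1-\varepsilon$ of $A$, then one of its members lies in a $\tau$-repeated
supertile of level $n-K$ contained in $A$.
\end{lem}

\begin{proof}
Let $a$ be the type of $A$. The supertiles of level $n$ that meet $A+\tau$
form a legal word $w$ of bounded length. Translate them by $-\tau$, and
rescale by $\lambda^{-n}$. We obtain a tile $a$ on $I=[0,t(a))$, covered by a
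patch $w$ that starts at $-o$, where $0\le o<t_{\max}$.

For any such triple $(a,w,o)$, subdivide $a$ and $w$ according to $\sigma^r$.
Let $S_r\subset I$ be the union of those small tiles of $a$ that coincide, in
position and type, with a small tile of $w$. These sets increase with $r$.
Call the triple \textit{close} if $|S_r|\ge(1-\frac1{4N})\,t(a)$ for some
$r$, with $N$ from Lemma~\ref{lem:AP}. We claim that there are only finitely
many close triples.

Let $(a,w,o)$ and $(a,w,o+\delta)$ be close, with $\delta>0$. Take a common
$r$, and denote the two sets by $S_r$ and $\tilde S_r$. If $u$ belongs to
$G=S_r\cap(\tilde S_r+\delta)$, the small tiles of $a$ that contain $u$ and
$u-\delta$ are both copies of the small tile of $w$ that lies at distance
$u+o$ from the start of $w$. They thus differ by the translation $\delta$.
Since $|I\setminus G|\le\frac{t(a)}{2N}+\delta$, we have
\begin{equation*}
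\bigl|\{u\in I\mid u-j\delta\notin G\text{ for some }0\le j<N\}\bigr|
\;\le\;\tfrac12\,t(a)+N^2\delta .
\end{equation*}
If $\delta<t(a)/(2N^2)$, there is a $u$ for which the small tiles containing
$u,u-\delta,\ldots,u-N\delta$ are successive translates of each other. Their
left endpoints give a progression with $N+1$ terms in $\sigma^r(a)$, which is
impossible. So $\delta\ge t(a)/(2N^2)$, and the claim follows.

Choose $K\ge1$ such that $S_K\neq\varnothing$ for every close triple, and put
\begin{equation*}
\varepsilon=\min\Bigl\{\frac1{4N},\;
\frac{t_{\min}}{2\,t_{\max}\,\lambda^K}\Bigr\}.
\end{equation*}
Under the hypothesis of the lemma, the triple of $A$ is close. Hence $A$
contains a $\tau$-repeated supertile of level $n-K$. It occupies a proportion
greater than $\varepsilon$ of $A$, so it contains a member of the family.
\end{proof}

Now let $T\ge1$ be an integer. A supertile is \textit{matched} if its
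translate by $T$ in the $\ell$-tiling is a supertile of the same level and
type, its \textit{partner}. Its \textit{offset} is the distance to the partner
in the natural tiling. The offset may vary from place to place, but only over
large distances.

\begin{lem}\label{lem:gap}
There are $\eta>0$ and $k_0$, independent of $T$, such that two matched
supertiles of level $k\ge k_0$ have the same offset whenever their left
endpoints are at distance at most $\lambda^{(1+\eta)k}$.
\end{lem}

\begin{proof}
Let $g$ be the degree of $\lambda$, and choose $\eta>0$ with
$\lambda^{g\eta}\rho<\lambda$. The supertiles of level $k$ from the first of
the two up to, but not including, the second form a word $U$ over $\ABC$. Let
$V$ be the corresponding word for the partners. Then
$\ell(\sigma^kU)=\ell(\sigma^kV)$. The word $U$ has $O(\lambda^{\eta k})$
letters, and so has $V$ by (\ref{eq:PF}). Again by (\ref{eq:PF}), the
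algebraic integer $\zeta=t(V)-t(U)$ satisfies
\begin{equation*}
|\zeta|=O\bigl(\lambda^{\eta k}(\rho/\lambda)^k\bigr),
\end{equation*}
while its other conjugates are $O(\lambda^{\eta k})$. Its norm is therefore
$O\bigl((\lambda^{g\eta}\rho/\lambda)^k\bigr)$, which forces $\zeta=0$ for
large $k$. The two offsets differ by $\lambda^k\zeta$.
\end{proof}

We now apply the last two lemmas alternately. The idea of merging blocks that
would otherwise be polynomially far apart is taken from Ratner's work on
horocycle flows~\cite{Rat82}.

\begin{theorem}\label{thm:log}
Suppose that $\lambda$ has an algebraic conjugate $\lambda'\neq\lambda$ with
$|\lambda'|>1$. Then, for any positive integer bond lengths, there are
$c,C>0$ such that
\begin{equation*}
d(T)\;\ge\;\frac{c}{\bigl(\log(T+2)\bigr)^{C}}\qquad\text{for all }T\ge1 .
\end{equation*}
\end{theorem}

\begin{proof}
Put $n_0=k$ and $n_j=\lceil(1+\frac\eta2)\,n_{j-1}\rceil$. We fix $k$,
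independently of $T$, so large that $k-K\ge k_0$, $\,n_1-K\ge k$ and
\begin{equation}\label{eq:levels}
t_{\max}\,\lambda^{n_j}\le\lambda^{(1+\eta)(n_{j-1}-K)}
\qquad\text{for all }j\ge1 .
\end{equation}
Let $\mathcal S_0$ be the family of matched supertiles of level $k$. For
$j\ge1$, call a supertile of level $n_j$ \textit{heavy} if $\mathcal S_{j-1}$
covers a proportion at least $1-\varepsilon$ of it. Let $\mathcal S_j$ consist
of the members of $\mathcal S_{j-1}$ that lie in heavy supertiles of level
$n_j$. We claim the following for all $j\ge1$.
\begin{enumerate}
\item[(i)] Members of $\mathcal S_{j-1}$ in the same supertile of level $n_j$
have the same offset.
\item[(ii)] A heavy supertile of level $n_j$ contains a matched supertile of
level $n_j-K$ with this common offset.
\end{enumerate}

For $j=1$, statement (i) follows from Lemma~\ref{lem:gap} and
(\ref{eq:levels}). Assume (i) for some $j$, and let $A$ be heavy, with common
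offset $\tau$. By Lemma~\ref{lem:overlap}, $A$ contains a $\tau$-repeated
supertile $B$ of level $n_j-K$, which in turn contains a member $B_0$ of
$\mathcal S_{j-1}$. The partner of $B_0$ occupies the same place in $B+\tau$
as $B_0$ does in $B$. So the distance from $B$ to $B+\tau$ in the
$\ell$-tiling is also $T$, and $B$ is matched. This proves (ii). Finally, (ii)
for $j$ gives (i) for $j+1$, by (\ref{eq:levels}) and Lemma~\ref{lem:gap} at
level $n_j-K$.

Let $e_j$ be the upper density of the part of the line that $\mathcal S_j$
does not cover. When we pass from $\mathcal S_{j-1}$ to $\mathcal S_j$, the
uncovered part of a heavy supertile does not change. In any other supertile of
level $n_j$, it grows by a factor of at most $1/\varepsilon$. Hence
$e_j\le\varepsilon^{-j}e_0$.

A matched supertile has $\ell$-length at most $T$, so its level is
$O(\log(T+2))$. By (ii), there is a
$j\le C_2\log\log(T+2)+C_3$ for which no supertile of level $n_j$ is heavy.
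Then $e_j=1$, and $e_0\ge\varepsilon^j$.

It remains to compare $e_0$ with $d(T)$. Let $z\in X^\ell$ correspond to $x$.
Supertiles of the fixed level $k$ are determined locally. So each unmatched
one lies within a bounded distance of a position $i$ with $z_i\neq z_{i+T}$,
and $e_0=O(d(T))$.
\end{proof}

If $\lambda$ is not a Pisot-Vijayaraghavan number and
Theorem~\ref{thm:log} does not apply, then all other conjugates of $\lambda$
lie in the closed unit disc, and one lies on its boundary. So $\lambda$ is a
\textit{Salem number}. It is then a unit of degree $g\ge4$, and $1/\lambda$ is
its only conjugate of modulus less than $1$. This case is settled by a
computation along the lines of~\cite{FMN96}.

\begin{prop}\label{prop:salem}
If $\lambda$ is a Salem number, $X^\ell$ has only finitely many continuous
eigenvalues.
\end{prop}

\begin{proof}
Choose a word $w$ with first letter $a$ such that $wa$ is legal, and put
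$u_n=\ell(\sigma^nw)$. The word $\sigma^n(wa)$ contains two copies of
$\sigma^n(a)$ at $\ell$-distance $u_n$. Evaluate a continuous eigenfunction
with eigenvalue $e^{2\pi i\theta}$ in the middle of these copies. Uniform
continuity gives integers $m_n$ with $m_n-\theta u_n\to0$.

Write the characteristic polynomial of the substitution matrix as $PQ$, where
$P$ is the minimal polynomial of $\lambda$. Then $Q(\lambda)\neq0$. Let $E$
denote the shift $n\mapsto n+1$ on sequences. The integer sequence $v=Q(E)u$
is annihilated by $P(E)$, and it is non-zero by (\ref{eq:PF}). Thus
$v_n=\Tr(b\lambda^n)$ with $0\neq b\in\QQ(\lambda)$. The integer sequence
$P(E)Q(E)m$ tends to $0$, so it vanishes eventually. Hence there is a
$\kappa\in\QQ(\lambda)$ such that $(Q(E)m)_n=\Tr(\kappa\lambda^n)$ for all
large $n$.

Now $\Tr(\kappa\lambda^n)-\theta\Tr(b\lambda^n)\to0$. By the Vandermonde
determinant, $\kappa/b$ is sent to $\theta$ by each of the $g-1$ embeddings
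that map $\lambda$ to a number of modulus at least $1$. An irrational element
of $\QQ(\lambda)$ has the same image under at most $g/2$ embeddings. So
$\theta=\kappa/b$ is rational, and $\theta v_n\in\ZZ$ for large $n$. As
$\lambda$ is a unit, the recurrence can be run backwards over $\ZZ$, and
$\theta v_n\in\ZZ$ for all $n$. A single $n$ with $v_n\neq0$ now bounds the
denominator of $\theta$.
\end{proof}

\begin{theorem}\label{thm:pisot}
If $X^\ell$ is topologically conjugate to the core of a thin model sequence,
then $\lambda$ is a Pisot-Vijayaraghavan number. This applies in particular if
an element of $X$ differs from a thin model sequence only on a set of density
zero.
\end{theorem}

\begin{proof}
A conjugacy is a sliding block code, so it changes the densities $d(T)$ by at
most a constant factor. By Proposition~\ref{prop:ap}(b) and
Theorem~\ref{thm:log}, no other conjugate of $\lambda$ has modulus greater
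than $1$. The core is infinite and thus has infinitely many continuous
eigenvalues, so $\lambda$ is not a Salem number by
Proposition~\ref{prop:salem}. In the situation of the last statement, both
sequences have the same word frequencies, so the core is $X$.
\end{proof}

\section{Run lengths and substitutions}\label{sec:runs}

Throughout this section, $Y\subset\{1,2\}^\ZZ$ is a minimal and uniquely
ergodic subshift with measure $\mu$. We assume that the sequence of run lengths
of every element of $Y$ belongs to $Y$ again. In particular, $111$ and $222$
do not occur.

Such a $Y$ is infinite. Indeed, a sequence of period $p$ has a run length
sequence of smaller period, unless all its runs have length $1$, in which case
the run length sequence contains $111$.

We put $\bar c=3-c$. For $y\in Y$ and $c\in\{1,2\}$, let $I(y,c)$ be the
sequence with run lengths $y$ in which the run of length $y_0$ starts at
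position $0$ and consists of the letter $c$. Define
\begin{equation*}
\mathcal Y=\{(y,c)\in Y\times\{1,2\}\mid I(y,c)\in Y\}.
\end{equation*}
The following alternative underlies Dekking's results on mirror
invariance~\cite{Dek97} and the dichotomy of~\cite{CH26}. We need it for $Y$
rather than for $\omega$, and we need the inflation factor, so we give full
proofs.

\begin{lem}\label{lem:alt}
Either $\mathcal Y=Y\times\{1,2\}$, or $\mathcal Y$ is the graph of a
continuous function on $Y$.
\end{lem}

\begin{proof}
The map $I$ identifies $\mathcal Y$ with the clopen set of sequences in $Y$
that have a run starting at $0$. The first return map to this set becomes
$(y,c)\mapsto(Sy,\bar c)$. So $\mathcal Y$ is compact and minimal, and it
projects onto $Y$. Its image under $(y,c)\mapsto(y,\bar c)$ is minimal as
well, so the two sets are equal or disjoint. In the second case, $\mathcal Y$
is a closed graph.
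\end{proof}

\begin{prop}\label{prop:full}
If $\mathcal Y=Y\times\{1,2\}$, then $1$ is the only continuous eigenvalue
of $Y$.
\end{prop}

\begin{proof}
We use the columns of Chv\'atal~\cite{Chv94}. For $z\in Y$, let
$z=z^{(0)},z^{(1)},z^{(2)},\ldots$ be the iterated run length sequences. A gap
between two letters of $z^{(n)}$ is a gap between two runs of $z^{(n-1)}$, and
so on. It thus determines a gap in $z$, which we call a \textit{boundary of
order $n$}. Let $s_j$ be the letter of $z^{(j)}$ to the right of it. We call
$s=s_{n-1}\ldots s_0$ the \textit{column} of the boundary, and $s_n$ its
\textit{top letter}.

The column $s$ and the top letter $b$ determine the word up to the next
boundary of order $n$. They also determine the length $\varDelta(s,b)$ of this
word and the next column $s\cdot b$. For the empty column, $\varDelta=1$, and
in general
\begin{equation}\label{eq:rec}
\begin{aligned}
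(cs)\cdot1&=\bar c\,(s\cdot c), &
\varDelta(cs,1)&=\varDelta(s,c),\\
(cs)\cdot2&=\bar c\,\bigl((s\cdot c)\cdot c\bigr), \qquad&
\varDelta(cs,2)&=\varDelta(s,c)+\varDelta(s\cdot c,c).
\end{aligned}
\end{equation}
By induction, $s\mapsto s\cdot b$ is a permutation of $\{1,2\}^n$. Moreover,
the column determines $n$ letters of $z$ on either side of the boundary. To
see this, note that one letter of $z^{(n-1)}$ is known on either side. If $r$
letters of $z^{(j+1)}$ are known, we know $r$ runs of $z^{(j)}$ and the
adjacent letter of the next run, hence at least $r+1$ letters.

By our hypothesis, every element of $Y$ occurs as $z^{(n)}$ together with
every column. The first return map to the boundaries of order $n$ is therefore
$(y,s)\mapsto(Sy,s\cdot y_0)$ on $Y\times\{1,2\}^n$. It is uniquely ergodic
because $Y$ is, and it preserves the product of $\mu$ with the uniform
distribution. Also, $Y$ is invariant under the exchange of the two letters, so
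both have frequency $\frac12$. All pairs $(s,b)$ thus have the same frequency.
For a word of length at most $n$, the number of occurrences that start between
two consecutive boundaries depends only on $(s,b)$. Consequently, all word
frequencies are rational.

Let $f$ be a continuous eigenfunction of modulus $1$ with eigenvalue
$e^{2\pi i\theta}$. Since $Y$ is totally disconnected, $f=e^{2\pi iF}$ with a
continuous real function $F$. The function $\theta+F-F\circ S$ is continuous
with integer values, so it depends on finitely many coordinates. Its integral
is $\theta$, which is therefore rational. A power of $f$ is then invariant and
hence constant, so $f$ depends on finitely many coordinates, too.

For large $n$, the value of $F$ modulo $1$ at a boundary of order $n$ is thus
a function $\psi$ of the column, and
\begin{equation}\label{eq:cob}
\psi(s\cdot b)-\psi(s)=\theta\,\varDelta(s,b)\quad\text{in }\RR/\ZZ,
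\qquad\text{for all }s\in\{1,2\}^n,\ b\in\{1,2\}.
\end{equation}
We show that a solution for $n\ge1$ gives one for $n-1$. Apply (\ref{eq:cob})
to $(cs,1)$ and to $(cs,2)$, and use (\ref{eq:rec}). The first equation reads
\begin{equation}\label{eq:first}
\psi\bigl(\bar c\,(s\cdot c)\bigr)-\psi(cs)=\theta\,\varDelta(s,c).
\end{equation}
Subtract it from the second, and write $s$ in place of $s\cdot c$, which runs
through all columns of length $n-1$. This gives
\begin{equation*}
\psi\bigl(\bar c\,(s\cdot c)\bigr)-\psi(\bar cs)=\theta\,\varDelta(s,c).
\end{equation*}
Hence $\psi(cs)=\psi(\bar cs)$. So $\psi$ does not depend on the first letter,
and (\ref{eq:first}) is (\ref{eq:cob}) for $n-1$. At $n=0$, we arrive at
$\theta\in\ZZ$.
\end{proof}

\begin{prop}\label{prop:graph}
If $\mathcal Y$ is a graph, then $Y$ is topologically conjugate to $X^\ell$
for a primitive substitution with inflation factor $\lambda=1+\rho_2$, where
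$\rho_2$ is the frequency of the letter $2$ in $Y$.
\end{prop}

\begin{proof}
Let $\mathcal Y$ be the graph of $c\colon Y\to\{1,2\}$, where $c(y)$ depends
only on $y_{-R}\ldots y_R$. Recode $Y$ by its blocks of length $2R+1$. Define
$\sigma_0(y_{-R}\ldots y_R)$ as the sequence of those blocks of $I(y,c(y))$
that are centred at $0,\ldots,y_0-1$. This is well defined, because the $R$
known runs on either side contain at least $R$ letters. The substitution
$\sigma_0$ maps the recoded subshift into itself.

It need not be primitive, and we repair this as in~\cite{Pan84}. Call a letter
$g$ \textit{growing} if $|\sigma_0^n(g)|\to\infty$. Since $111$ does not
occur, $\sigma_0$ increases the length of every word of length at least $3$ in
the subshift. So growing letters exist, and they occur with bounded gaps by
minimality. The image of a letter contains a growing letter if and only if the
letter itself is growing.

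Let $\ABC$ be the finite set of words $gug'$ of the subshift in which $g$ and
$g'$ are growing and $u$ has no growing letter. Put $\ell(gug')=|gu|$. Each
growing letter of a sequence starts exactly one such word. Recording these
words gives a minimal subshift $X$ over $\ABC$, and $X^\ell$ is conjugate to
$Y$. Let $\sigma(gug')$ be the list of those elements of $\ABC$ that start at
the growing letters of $\sigma_0(g)$. They can be read off from
$\sigma_0(gug')$.

The word $\sigma^n(gug')$ occurs in $X$. Its length is the number of growing
letters in $\sigma_0^n(g)$, which is comparable to $|\sigma_0^n(g)|$ and tends
to infinity. By minimality, $\sigma$ is primitive, and $X$ is its subshift.
Finally, $|\sigma_0^{n+1}(g)|/|\sigma_0^n(g)|$ is the mean value of the
letters in a long word of $Y$. It tends to $1+\rho_2$ by unique ergodicity, so
this number is the inflation factor.
\end{proof}

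\section{Kol$(2,1)$ and model sets}

We say that $\omega$ \textit{essentially agrees} with a bi-infinite sequence
$y$ if $\omega_i=y_i$ for all $i\ge0$ outside a set of density zero.

\begin{prop}\label{prop:core}
If $\omega$ essentially agrees with a Weyl almost periodic sequence $y$ over
$\{1,2\}$, then the letter $2$ has a frequency $\rho_2$ in $\omega$. The core
of $y$ is infinite, and it is topologically conjugate to $X^\ell$ for a
primitive substitution with inflation factor $1+\rho_2$.
\end{prop}

\begin{proof}
Every word has the same frequency in $\omega$ as in $y$. So the words of the
core $Y$ are exactly those of positive frequency in $\omega$. In particular,
all runs in $Y$ have length $1$ or $2$.

Let $v$ be a word in the run length sequence of an element of $Y$. It lists
the lengths of the interior runs of some word $w$ of $Y$. Each occurrence of
$w$ among the first $n$ letters of $\omega$ gives an occurrence of $v$ among
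its first $n$ run lengths, and different occurrences give different ones.
These run lengths are the first $n$ letters of $\omega$. So $v$ has positive
frequency and is a word of $Y$.

Thus $Y$ satisfies the assumptions of Section~\ref{sec:runs}. It is infinite
and therefore has infinitely many continuous eigenvalues. By
Lemma~\ref{lem:alt} and Proposition~\ref{prop:full}, $\mathcal Y$ is a graph,
and Proposition~\ref{prop:graph} applies.
\end{proof}

Two published facts complete the argument. The first is Chv\'atal's
computer-assisted bound~\cite{Chv94}, see also~\cite{Sin11}: each letter has
upper density less than $0.50084$ in $\omega$. The second is the determination
of the smallest Pisot-Vijayaraghavan numbers by Dufresnoy and
Pisot~\cite{DP55}. In increasing order, the first five are approximately
\begin{equation*}
1.3247,\qquad1.3803,\qquad1.4433,\qquad1.4656,\qquad1.5016 .
\end{equation*}
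The last two are roots of $x^3-x^2-1$ and of $x^6-x^5-x^4+x^2-1$. In
particular, there is no such number in $[1.499,\,1.501]$.

\begin{theorem}\label{thm:kol}
The classical Kolakoski sequence does not essentially agree with any thin
model sequence. In other words, no deformed model set
$\varLambda_\varphi(\Omega)\subset\ZZ$ with thin boundary gives the positions
of one of its letters, even up to a set of density zero.
\end{theorem}

\begin{proof}
Otherwise, Propositions~\ref{prop:ap} and~\ref{prop:core} together with
Theorem~\ref{thm:pisot} show that $1+\rho_2$ is a Pisot-Vijayaraghavan number.
By Chv\'atal's bound, it lies in $[1.499,\,1.501]$, which is impossible.
\end{proof}

For instance, $\omega$ is not the coding of a minimal rotation on a torus of
any dimension by a polytope, or by a fractal set whose boundary has positive
box codimension. For arbitrary regular windows, we still have the following.

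\begin{coro}\label{coro:keane}
If $\omega$ essentially agrees with a Weyl almost periodic sequence, then the
frequency of the letter $2$ is an irrational algebraic integer. A positive
answer to Keane's question would therefore exclude all regular deformed model
sets.
\end{coro}

\begin{proof}
By Proposition~\ref{prop:core}, $1+\rho_2$ is an eigenvalue of an integer
matrix, and it lies strictly between $1$ and $2$. The proof of
Proposition~\ref{prop:ap}(a) needs only $\vol(\partial\Omega)=0$, and it works
with neighbourhoods of $0$ in place of balls.
\end{proof}

\smallskip
\noindent
\textsc{Remarks}: The thin boundary enters only through the logarithm in
Theorem~\ref{thm:log}. It comes from the loss of a factor $\varepsilon$ in
each of about $\log\log T$ steps. If $d(T)$ could be bounded away from $0$,
Theorems~\ref{thm:pisot} and~\ref{thm:kol} would hold for all regular windows.
We do not know whether this is possible.

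\smallskip
\noindent
For Kol$(3,1)$, the mean run length is the Pisot number
$\alpha\approx2.21$ on which the construction of~\cite{BS04} rests. Our proof
shows that the same role would have to be played by the mean run length of
Kol$(2,1)$, and that this number falls into a gap of the set of Pisot numbers.

\bigskip

\begin{thebibliography}{99}
\small

\bibitem{BS04}
M.~Baake and B.~Sing,
``Kolakoski-(3,1) is a (deformed) model set'',
\textit{Canad.\ Math.\ Bull.} \textbf{47} (2004), 168--190;
math.MG/0206098.

\bibitem{BD00}
G.~Bernuau and M.~Duneau,
``Fourier analysis of deformed model sets'',
in: \textit{Directions in Mathematical Quasicrystals},
eds.\ M.~Baake and R.V.~Moody,
AMS, Providence (2000), pp.\ 43--60.

\bibitem{CH26}
J.~Cassaigne and R.~Henry,
``The complexity of smooth words over binary alphabets'';
preprint arXiv:2603.10733.

\bibitem{Chv94}
V.~Chv\'atal,
``Notes on the Kolakoski sequence'',
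DIMACS Technical Report 93-84 (1994).

\bibitem{Dek97}
F.M.~Dekking,
``What is the long range order in the Kolakoski sequence?'',
in: \textit{The Mathematics of Long-Range Aperiodic Order},
ed.\ R.V.~Moody,
Kluwer, Dordrecht (1997), pp.\ 115--125.

\bibitem{DP55}
J.~Dufresnoy and Ch.~Pisot,
``\'Etude de certaines fonctions m\'eromorphes born\'ees sur le cercle
unit\'e. Application \`a un ensemble ferm\'e d'entiers alg\'ebriques'',
\textit{Ann.\ Sci.\ \'Ecole Norm.\ Sup.} \textbf{72} (1955), 69--92.

\bibitem{FMN96}
S.~Ferenczi, C.~Mauduit and A.~Nogueira,
``Substitution dynamical systems: algebraic characterization of eigenvalues'',
\textit{Ann.\ Sci.\ \'Ecole Norm.\ Sup.} \textbf{29} (1996), 519--533.

\bibitem{Kea91}
M.S.~Keane,
``Ergodic theory and subshifts of finite type'',
in: \textit{Ergodic Theory, Symbolic Dynamics and Hyperbolic Spaces},
eds.\ T.~Bedford, M.~Keane and C.~Series,
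Oxford University Press, Oxford (1991), pp.\ 35--70.

\bibitem{Kol65}
W.~Kolakoski,
``Self generating runs, Problem 5304'',
\textit{Amer.\ Math.\ Monthly} \textbf{72} (1965), 674.

\bibitem{LSS24}
D.~Lenz, T.~Spindeler and N.~Strungaru,
``Pure point spectrum for dynamical systems and mean, Besicovitch and Weyl
almost periodicity'',
\textit{Ergodic Theory Dynam.\ Systems} \textbf{44} (2024), 524--568.

\bibitem{Mos92}
B.~Moss\'e,
``Puissances de mots et reconnaissabilit\'e des points fixes d'une
substitution'',
\textit{Theoret.\ Comput.\ Sci.} \textbf{99} (1992), 327--334.

\bibitem{NAL22}
Y.~Nagai, S.~Akiyama and J.-Y.~Lee,
``On arithmetic progressions in non-periodic self-affine tilings'',
\textit{Ergodic Theory Dynam.\ Systems} \textbf{42} (2022), 2957--2989.

\bibitem{Old39}
R.~Oldenburger,
``Exponent trajectories in symbolic dynamics'',
\textit{Trans.\ Amer.\ Math.\ Soc.} \textbf{46} (1939), 453--466.

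\bibitem{Pan84}
J.-J.~Pansiot,
``Complexit\'e des facteurs des mots infinis engendr\'es par morphismes
it\'er\'es'',
in: \textit{Automata, Languages and Programming},
Lecture Notes in Comput.\ Sci.\ 172, Springer, Berlin (1984), pp.\ 380--389.

\bibitem{Rat82}
M.~Ratner,
``Rigidity of horocycle flows'',
\textit{Ann.\ of Math.} \textbf{115} (1982), 597--614.

\bibitem{Sch98}
M.~Schlottmann,
``Cut-and-project sets in locally compact Abelian groups'',
in: \textit{Quasicrystals and Discrete Geometry},
ed.\ J.~Patera,
AMS, Providence (1998), pp.\ 247--264.

\bibitem{Sin11}
B.~Sing,
``More Kolakoski sequences'',
\textit{Integers} \textbf{11B} (2011); arXiv:1009.4061.

\bibitem{Sol97}
B.~Solomyak,
``Dynamics of self-similar tilings'',
\textit{Ergodic Theory Dynam.\ Systems} \textbf{17} (1997), 695--738.

\end{thebibliography}
\end{document}
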